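\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{titlesec}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathcal D}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Locality of Dynamical Overlap Fermions}
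\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider four-dimensional $\SU(N)$ lattice gauge theory with dynamical overlap quarks at weak coupling, with no admissibility constraint on the gauge field. The overlap operator is built from the sign of the Hermitian Wilson--Dirac operator, whose spectral gap is closed by rough fields, and this same sign function enters the Boltzmann weight. First we prove that the overlap operator is exponentially local, uniformly in the volume, both in its kernel and in its dependence on the gauge field. Second, we prove that the Wilson--Dirac operator has a mobility gap around zero, as predicted by Golterman and Shamir, and we bound its density of near-zero modes. For the Wilson action at inverse coupling $\beta$, the results hold for any fixed number of flavors with bare masses down to $\exp(-c\beta^{1/3})$. Arbitrary positive masses are reached by adding a higher power of the plaquette to the action. The proof uses no independence, mixing or reflection positivity.
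\end{abstract}

\section{Introduction}

Neuberger's overlap operator \cite{Neu98} solves the Ginsparg--Wilson relation \cite{GW} and gives lattice QCD an exact chiral symmetry without fermion doubling. It has the form $D=1+\gamma_5\sgn H$, where $H$ is the Hermitian Wilson--Dirac operator. Although $H$ only couples nearest neighbors, its sign couples all sites. Universality of the continuum limit relies on these couplings decaying exponentially on the scale of the lattice spacing.

The known proof of this decay, due to Hern\'andez, Jansen and L\"uscher \cite{HJL}, goes through a spectral gap of $H$. The gap is open when the field is \emph{admissible}, meaning that every plaquette is close to the identity; see \cite{Neu00,Adams} for refinements. The usual gauge actions do not enforce this constraint, and enforcing it is incompatible with a positive transfer matrix \cite{Creutz}. Without it, small dislocations produce exact zero modes \cite{BNN}, and numerically the gap is closed at every coupling \cite{EHN}. Golterman and Shamir \cite{GS} proposed that at weak coupling these modes are Anderson localized, and that the resulting mobility gap keeps $D$ local in both the quenched and the unquenched theory. This picture is supported by simulations without \cite{GSS} and with \cite{JLQCD} dynamical overlap quarks, and the recent review \cite{BS} still relies on such data for realistic ensembles.

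This paper treats the unquenched theory, where the question is circular. The gauge field is weighted by a determinant built from $\sgn H$, so the locality of the measure depends on the localization that one wants to prove. If $H$ were metallic at zero energy, changing one link could change $\sgn H$ by an amount whose trace norm is unbounded in the volume, as in Anderson's orthogonality catastrophe. Thus we have no a priori control on the law of a link given the others. Such control is the starting point of the fractional moment method \cite{AM} and of the localization proofs for random magnetic fields \cite{KNNN,EH}. A related self-consistency occurs in Hartree--Fock theory. It was handled in \cite{MS} at positive temperature, where the analogue of the sign function is analytic.

Our first result is the exponential locality of $D$ in the theory with dynamical overlap quarks. Our second result, from which the first follows, is a fractional moment bound for the resolvent of $H$ near zero. Both are uniform in the volume and hold for Wilson's action with no constraint on the field. The overlap sea quarks must be massive, in the quantitative sense of Assumption~\ref{as:weak}.

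We break the circle by a deterministic construction. Starting from a given site, we place an absorbing potential on a set $\Gamma$ of defects, chosen to maximize the determinant of the resulting operator times a geometric weight. Maximality alone implies that the resolvent decays exponentially away from $\Gamma$. It follows that changing the field near $\Gamma$ changes the overlap determinant by a factor at most exponential in $|\Gamma|$. The gauge action beats this factor, and a Peierls argument shows that $\Gamma$ is small. That a maximal minor controls an inverse matrix is a familiar principle in numerical linear algebra \cite{GT}. Small values of determinants are treated by a Cartan-type estimate, in the spirit of \cite{Bourgain}.

The paper is organized as follows. Section~\ref{sec:setting} defines the model and states the results. Section~\ref{sec:surgery} shows how to remove defects from a gauge field, Section~\ref{sec:resonant} constructs $\Gamma$, and Section~\ref{sec:average} contains the probabilistic part of the proofs. The appendix proves two general inequalities.

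\section{Setting and main results}\label{sec:setting}

Let $\Lambda$ be a four-dimensional discrete torus with sides $L_1,\dots,L_4$, and let $|x-y|$ be the distance in the maximum norm. Fix $N\geq2$. A gauge field $U$ assigns a matrix $U_e\in\SU(N)$ to each link $e$. We write $U_p$ for the holonomy around a plaquette $p$, and set
\[
F_p:=\|1-U_p\|_2\,,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The operator norm is denoted by $\|\cdot\|$.

The fermions live in $\ell^2(\Lambda)\otimes\mathbb C^4\otimes\mathbb C^N$, so there are $n:=4N$ components per site. For an operator $A$ we write $A(x,y)$ for its $n\times n$ blocks, and $\chi_X$ is the projection onto the sites of $X\subset\Lambda$. Let $(T_\mu\psi)(x)=U_{(x,x+\hat\mu)}\psi(x+\hat\mu)$, let $\gamma_1,\dots,\gamma_5$ be Hermitian Dirac matrices, and fix $0<M<2$. The Wilson--Dirac operator and its Hermitian version are
\begin{align}
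D_{\rm W}=\sum_{\mu=1}^4\Big(\tfrac12\gamma_\mu(T_\mu-T_\mu^*)+1-\tfrac12(T_\mu+T_\mu^*)\Big),\qquad H=\gamma_5(D_{\rm W}-M)\,.
\end{align}
One has $\|H\|\leq8$. Antiperiodic boundary conditions for the fermions would change nothing below.

Since $\det H$ is a polynomial in the links which does not vanish at $U=1$, the operator $H$ is invertible for Haar-almost every field. The massless and massive overlap operators are
\begin{align}
D=1+\gamma_5\sgn H,\qquad D_m=\frac{1+m}2+\frac{1-m}2\,\gamma_5\sgn H\qquad(0<m\leq1)\,.
\end{align}
As $\gamma_5\sgn H$ is unitary, $\|D_m^{-1}\|\leq1/m$. Moreover $\gamma_5D_m\gamma_5=D_m^*$, so $\det D_m$ is real, and it is positive by continuity from $m=1$.

\begin{defn}(\emph{Unquenched ensemble}) Given masses $m_1,\dots,m_{N_f}\in(0,1]$ and couplings $\beta,\beta'\geq0$, let
\begin{align}\label{eq:measure}
\dd\PP=\frac1Z\,\ee^{-S(U)}\,w(U)\,|q(U)|^\alpha\,\dd U,\qquad
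S=\sum_p\Big(\frac{\beta}{2N}F_p^2+\beta'F_p^{\,t}\Big),\qquad w=\prod_{f=1}^{N_f}\det D_{m_f}\,.
\end{align}
Here $\dd U$ is the Haar measure, $t\geq2$ and $\alpha>0$ are fixed, and $q\not\equiv0$ is a polynomial in the entries of the links and their conjugates, of degree at most $n_0$ in each link. The expectation is denoted by $\EE$.
\end{defn}

Standard lattice QCD with overlap quarks and the Wilson action is the case $\beta'=0$, $q=1$, which the reader may keep in mind. The factor $|q|^\alpha$ allows for further flavors of Wilson, twisted-mass or rooted staggered type.

The symbols $C$ and $c$ denote positive constants that may change from line to line. Unless otherwise stated, all constants depend only on $N,M,t,\alpha$ and $n_0$. We set
\[
\bar\beta:=\beta+\beta',\qquad\kappa:=\sum_{f=1}^{N_f}\log^3(2/m_f)\,.
\]

\begin{assumption}\label{as:weak}(\emph{Weak coupling}) For a sufficiently large constant $K$ we have $\min_\mu L_\mu\geq K$ and
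\begin{align}\label{eq:weak}
\bar\beta\geq K(1+\kappa)\,.
\end{align}
\end{assumption}

\subsection{Locality of the overlap operator}

For a link $e$, let $\partial_e$ be the derivative along $U_e\mapsto\ee^{\theta\xi}U_e$, where $\xi\in\mathfrak{su}(N)$ has unit norm. It is defined on $D$ wherever $H$ is invertible. Our main result is the following.

\begin{thm}\label{thm:local}
There are constants $K,C,c>0$ and $\sigma\in(0,1)$ such that, under Assumption~\ref{as:weak}, for all sites $x,y$ and every link $e$ with an endpoint $u$,
\begin{align}
\EE\,\|D(x,y)\|&\leq C\ee^{-c|x-y|},\label{eq:local1}\\
\EE\,\|\partial_eD(x,y)\|^{\sigma/2}&\leq C\ee^{-c(|x-u|+|y-u|)}\,.\label{eq:local2}
\end{align}
\end{thm}

\begin{rem}
Since $\|D\|\leq2$, all moments of $D(x,y)$ decay. Markov's inequality, applied to $\sum_{x,y}(1+|x|)^{-5}\ee^{c|x-y|/2}\|D(x,y)\|$, also gives a statement on individual fields. With probability at least $1-\theta$,
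\[
\|D(x,y)\|\leq C\theta^{-1}(1+|x|)^5\ee^{-c|x-y|/2}\qquad\text{for all }x,y\in\Lambda\,.
\]
\end{rem}

\begin{rem}
Condition \eqref{eq:weak} limits the result. For $\beta'=0$ it covers all fixed positive masses once $\beta$ is large, and more generally $m_f\geq\exp(-c\beta^{1/3})$ with $c$ depending on $N_f$. It does not cover masses of order $\ee^{-c\beta}$, which correspond to a continuum limit at fixed physical quark masses. That regime is covered by the polynomial action with $t=12$ and $\beta'=\beta^4$, whose extra term is formally of order $\beta^{-2}$ per plaquette. Massless overlap sea quarks are not treated. There is no restriction on the masses of the flavors contained in $q$. Finally, $K$ comes from a compactness argument, so we make no claim about the couplings used in simulations.
\end{rem}

\subsection{The mobility gap}

Let $G(x,y;z)$ be the kernel of $(H-z)^{-1}$.

\begin{thm}\label{thm:gap}
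There are constants $K,C,a,g>0$ and $\sigma\in(0,1)$ such that, under Assumption~\ref{as:weak}, for all $o\in\Lambda$ and all complex $z$ with $|z|\leq g$,
\begin{align}\label{eq:fm}
\EE\Big(\max_{y\in\Lambda}\ \ee^{a|o-y|}\,\|G(o,y;z)\|\Big)^\sigma\leq C\,.
\end{align}
\end{thm}

Real values of $z$ are allowed. Thus $[-g,g]$ is a mobility gap in the sense of the fractional moment criterion \cite{AM}, with a width and a decay rate that do not depend on the coupling or on the masses. The gap contains few states.

\begin{cor}\label{cor:dos}
Under Assumption~\ref{as:weak}, for real $E$ with $|E|\leq g/2$ and for $0<\eta\leq g/2$,
\begin{align}
|\Lambda|^{-1}\,\EE\,\tr\mathbf 1_{[E-\eta,E+\eta]}(H)\leq C\ee^{-c\bar\beta}\eta^{\sigma/2}\,.
\end{align}
\end{cor}

\section{Surgery on the gauge field}\label{sec:surgery}

This section involves no fermions. We use repeatedly that if a loop bounds a disc made of plaquettes, then its holonomy is within $\sum F_p$ of the identity, the sum running over the disc.

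\subsection{Filling a box}

Interpolating a lattice gauge field cell by cell goes back to \cite{Luscher}. We need a version with a linear bound on the curvature.

\begin{lem}\label{lem:fill}
Let $B$ be a lattice box of dimension $k\in\{2,3,4\}$ with all sides in $[r,2r]$, and let $U$ be a field on the links of $\partial B$. Set $\phi=\|1-U_{\partial B}\|_2$ if $k=2$, and $\phi=r^2\max_{p\subset\partial B}F_p$ otherwise. If $\phi\leq\phi_0$, then $U$ has an extension to $B$ with
\[
F_p\leq C\phi/r^2\qquad(p\subset B)\,,
\]
where $C$ depends only on $N$ and $\phi_0$.
\end{lem}

\begin{proof}
\emph{Step 1: extending gauge transformations.} Let $f$ be a face of $B$ of dimension 2 or 3. Let $h$ map the sites of $\partial f$ to $\SU(N)$ and vary by at most $C\phi/r$ along each link. We claim that $h$ extends to $f$ with a bound of the same form.

If $\phi/r$ exceeds a small constant, any extension will do. Otherwise we interpolate $h$ multilinearly, apply the nearest point projection $\pi$ onto $\SU(N)$, and rescale $f$ to the unit cube. This gives a $C\phi$-Lipschitz map on the boundary of the cube, for which we need a $C\phi$-Lipschitz extension. If $\phi$ is small, the map is close to a constant, so we extend it as a matrix-valued map and apply $\pi$.

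In the remaining range of $\phi$ it suffices to bound the Lipschitz constant of an extension uniformly. The maps in question lie in a compact set for the uniform norm. Each of them has a Lipschitz extension, because $\pi_1(\SU(N))=\pi_2(\SU(N))=0$. This extension also serves all nearby maps: add to it a uniformly small Lipschitz extension of the difference, and apply $\pi$. A finite covering proves the claim.

\emph{Step 2: a small gauge on $\partial B$.} We show that in some gauge
\begin{align}\label{eq:smallgauge}
\|1-U_e\|_2\leq C\phi/r\qquad(e\subset\partial B)\,.
\end{align}
For $k=2$, spread the holonomy evenly over the loop $\partial B$. For $k\geq3$, choose the gauge at the corners so that the holonomy is trivial along the edges of a spanning tree of the 1-skeleton of $B$. The holonomy along any other edge is a product of boundedly many conjugates of holonomies around 2-faces, so it is within $C\phi$ of the identity. Spreading it evenly gives \eqref{eq:smallgauge} on the 1-skeleton.

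Suppose now that the gauge transformation $h$ has been constructed on the boundary of a face $f\subset\partial B$ of dimension 2 or 3. The axial gauge $h_f$ achieves \eqref{eq:smallgauge} on all of $f$. Both gauges make the links of $\partial f$ small, so $hh_f^{-1}$ varies by at most $C\phi/r$ along them. Extending $hh_f^{-1}$ by Step 1 extends $h$ to $f$ and preserves \eqref{eq:smallgauge}.

\emph{Step 3: linear interpolation.} In this gauge write $U_e=\ee^{A_e}$, with $A_e\in\mathfrak{su}(N)$ and $\|A_e\|_2\leq C\phi/r$. For any such cochain,
\begin{align}\label{eq:BCH}
\|U_p-1-(\dd A)_p\|_2\leq C\max_e\|A_e\|_2^2\,.
\end{align}
Hence the norm $\|A\|_*:=\max_e\|A_e\|_2+r\max_p\|(\dd A)_p\|_2$, taken over $\partial B$, is at most $C\phi/r$.

We use the transfinite interpolation of \cite{GH}. Let $I_jA$ vanish on the links of direction $j$. On the other links, let it interpolate $A$ linearly in $x_j$ between the two faces of $B$ normal to direction $j$. The $I_j$ commute, they use only boundary values, and $\|I_jA\|_*\leq3\|A\|_*$. Indeed, on a plaquette containing the direction $j$, the curl of $I_jA$ is a difference of two values of $A$ divided by a side of $B$. On the other plaquettes it is a convex combination of values of $\dd A$.

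The cochain $\tilde A=\big(1-\prod_j(1-I_j)\big)A$ therefore satisfies $\|\tilde A\|_*\leq C\phi/r$ on $B$. It equals $A$ on $\partial B$, since the range of $1-I_j$ vanishes on the two faces normal to direction $j$. By \eqref{eq:BCH}, the field $\ee^{\tilde A}$ has the required plaquettes. We conclude by undoing the gauge transformation.
\end{proof}

\subsection{Ground states are flat}

Write $S=\bar\beta S_\lambda$, where $\lambda=\beta'/\bar\beta\in[0,1]$ and $S_\lambda=\sum_p\big(\frac{1-\lambda}{2N}F_p^2+\lambda F_p^t\big)$. A field on $\mathbb Z^4$ is a \emph{ground state} if no change of finitely many links lowers $S_\lambda$. The first half of the next proof is analogous to the universal energy bound for minimizing harmonic maps \cite{HKL}.

\begin{prop}\label{prop:flat}
Every ground state has $F_p=0$ for all $p$.
\end{prop}

\begin{proof}
Let $\nu=2$ if $\lambda<1$ and $\nu=t$ if $\lambda=1$. The action of a plaquette is comparable to $F_p^\nu$, with constants that may depend on $\lambda$ in this proof. Put $\mathcal E(R)=\sum_{p\subset[-R,R]^4}F_p^\nu$.

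For $R=2^k\geq4$, let $B_0=[-R,R]^4$, let $B_j=[-R+2^j,R-2^j]^4$ for $1\leq j<k$, and let $B_k=\emptyset$. Tile the closure of $B_j\setminus B_{j+1}$ by dyadic cubes of side $2^j$. We call \emph{cells} the faces of all dimensions of these cubes, except, for $j\geq1$, those contained in $\partial B_j$. The latter are tiled by cells of side $2^{j-1}$. The cells form a complex covering $B_0$. The boundary of a cell of side $r$ consists of boundedly many cells of side $r$ or $r/2$, and there are at most $C(R/r)^3$ cells of side $r$.

Keep $U$ on the 1-cells, and refill the cells of dimension 2, 3 and 4, in this order, by Lemma~\ref{lem:fill}. This does not change $U$ on $\partial B_0$. In a 4-cell of side $r$, the new plaquettes are bounded by $Cr^{-2}\max_f\|1-U_{\partial f}\|_2$, the maximum being over its 2-cells $f$. The same construction applies to $B_0+v$ for any $v\in\mathbb Z^4$ with $|v|\leq R/2$. Since $U$ is a ground state,
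\begin{align}\label{eq:compare}
\mathcal E(R/2)\leq C\sum_{\text{2-cells }f}r_f^{4-2\nu}\,\|1-U_{\partial(f+v)}\|_2^\nu\,,
\end{align}
where $r_f$ is the side of $f$.

We average over $v$. By H\"older's inequality, the average of $\|1-U_{\partial(f+v)}\|_2^\nu$ is at most $Cr_f^{2\nu}R^{-4}\mathcal E(2R)$, and it is also at most $C$. The 2-cells of side $r$ therefore contribute at most
\begin{align}\label{eq:layer}
C\min\big\{(R/r)^3,\ (r/R)\,\mathcal E(2R)\big\}\,.
\end{align}
Summing over dyadic $r$ gives $\mathcal E(R/2)\leq C\mathcal E(2R)^{3/4}$. Iterating this inequality and using $\mathcal E(R)\leq CR^4$, we obtain $\mathcal E(\infty)<\infty$.

Now fix $\theta>0$. By \eqref{eq:layer}, the cells with $r\leq\theta R$ contribute at most $C\theta\,\mathcal E(\infty)$. The number of the other cells is bounded independently of $R$, and the contribution of each tends to zero as $R\to\infty$. For $\nu>2$ this is due to the factor $r_f^{4-2\nu}$. For $\nu=2$ we have $\|1-U_{\partial(f+v)}\|_2^2\leq C\|1-U_{\partial(f+v)}\|_2$, whose average is at most $CR^{-2}\sum_{p\subset[-2R,2R]^4}F_p$. This tends to zero because $F$ is square summable. Hence $\mathcal E(\infty)\leq C\theta\,\mathcal E(\infty)$ for every $\theta>0$, and $\mathcal E(\infty)=0$.
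\end{proof}

\subsection{Two ways of removing defects}

Let $\DD_\ve(U)$ be the set of corners of the plaquettes with $F_p>\ve$. The first operation lowers the action near one such site, whatever the surrounding field.

\begin{lem}\label{lem:relax}
For every $\ve>0$ there are $R_1,\delta>0$ with the following property. On any large enough torus, for all $\lambda\in[0,1]$ and $x\in\DD_\ve(U)$, one can lower $S_\lambda$ by at least $\delta$ by changing only links within distance $R_1$ of $x$.
\end{lem}

\begin{proof}
The statement is local, so we may work on $\mathbb Z^4$ with $x=0$. If it fails, there are $\lambda_k$ and fields $U^{(k)}$ with $0\in\DD_\ve(U^{(k)})$ whose action cannot be lowered by $1/k$ within distance $k$ of the origin. A subsequence converges, link by link, to a ground state for some $\lambda$. This ground state has a plaquette with $F_p\geq\ve$, contradicting Proposition~\ref{prop:flat}.
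\end{proof}

The second operation makes the field smooth on a whole set, provided it is already smooth around that set.

\begin{lem}\label{lem:heal}
For every $\ve_0>0$ there is an integer $\rho$, with $\ve:=\rho^{-2}\leq\ve_0$, such that the following holds on any large enough torus. Suppose that $X\subset\Lambda$ contains all points of $\DD_\ve(U)$ within distance $2\rho$ of $X$. Then there is a field $U'$, differing from $U$ only on links within distance $2\rho$ of $X$, such that
\[
\DD_{\ve_0}(U')\subset\DD_\ve(U)\setminus X\,.
\]
\end{lem}

\begin{proof}
Cut the torus by a product grid into closed boxes with sides in $[\rho,2\rho]$. By Lemma~\ref{lem:fill}, refill all faces of dimension 2, 3 and 4 of this grid that meet $X$, in this order. A face in the boundary of a refilled one has either been refilled before, or is disjoint from $X$ and within distance $2\rho$ of it. In the second case its plaquettes satisfy $F_p\leq\rho^{-2}$. By induction on the dimension, $F_p\leq C_*\rho^{-2}$ in all refilled boxes, with $C_*\geq1$ independent of $\rho$. Choose $\rho$ so that $C_*\rho^{-2}\leq\ve_0$. Every other plaquette lies in a box disjoint from $X$, and is unchanged.
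\end{proof}

\section{The resonant set}\label{sec:resonant}

All statements of this section hold for every gauge field.

\subsection{Absorbing potentials}

For $X\subset\Lambda$ and $\zeta\in\mathbb C$ we set
\[
H_X=H+\ii\chi_X,\qquad d_X(\zeta)=|\det(H_X-\zeta)|,\qquad G_X=(H_X-\zeta)^{-1}\,.
\]
Absorbing at all rough sites restores a gap. The first part of the next lemma is a local form of the bound of \cite{HJL}.

\begin{lem}\label{lem:ref}
There are $\ve_0,g,a>0$ such that:
\begin{enumerate}
\item[(a)] $\|H\psi\|\geq2g\|\psi\|$ whenever $\psi$ vanishes on $\DD_{\ve_0}(U)$;
\item[(b)] if $X\supset\DD_{\ve_0}(U)$ and $|\zeta|\leq g$, then $\|G_X\|\leq C$ and $\|G_X(x,y)\|\leq C\ee^{-5a|x-y|}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B_\mu=\frac12(1-T_\mu)^*(1-T_\mu)\geq0$ and $\Pi_\mu=(T_\mu-T_\mu^*)/2\ii$. Then $D_{\rm W}=\sum_\mu(\ii\gamma_\mu\Pi_\mu+B_\mu)$ and $\Pi_\mu^2+(1-B_\mu)^2=1$. Expanding the square,
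\[
(D_{\rm W}-1)^*(D_{\rm W}-1)=1+\frac12\sum_{\mu\neq\nu}(1-T_\mu)^*B_\nu(1-T_\mu)+\mathcal R\,,
\]
where $\mathcal R$ is a finite sum of bounded operators multiplied on the right by commutators $[T_\mu^{\pm1},T_\nu^{\pm1}]$. Applied to $\psi$, such a commutator only involves plaquettes with a corner in the support of $\psi$. So if $\psi$ vanishes on $\DD_{\ve_0}(U)$,
\[
\|H\psi\|\geq\big(\sqrt{1-C\ve_0}-|1-M|\big)\|\psi\|\geq c\|\psi\|
\]
for small $\ve_0$. This proves (a) for all small $g$.

For (b), let $\|\psi\|=1$ and $\varphi=H_X\psi$. Then $\|\chi_X\psi\|^2=\Im\langle\psi,\varphi\rangle\leq\|\varphi\|$. The vector $\psi'=(1-\chi_X)\psi$ satisfies $H\psi'=\varphi-(H+\ii)\chi_X\psi$, so (a) gives $\|\psi'\|\leq C(\|\varphi\|+\|\varphi\|^{1/2})$. Hence $\|\varphi\|\geq c$, that is, $\|H_X^{-1}\|\leq C$. For small $g$ and $a$, subtracting $\zeta$ and conjugating by $\ee^{5a|\,\cdot\,-y|}$ are small perturbations in norm. This is the Combes--Thomas argument, and it gives both bounds.
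\end{proof}

From now on $\ve_0,g,a$ are those of Lemma~\ref{lem:ref}. They determine $\rho$ and $\ve$ by Lemma~\ref{lem:heal}, and then $R_1$ and $\delta$ by Lemma~\ref{lem:relax}. The points of $\DD:=\DD_\ve(U)$ are called \emph{defects}. We put $R=\max\{2\rho,R_1\}$, and denote by $\hat X$ the set of sites within distance $R$ of $X$.

\begin{lem}\label{lem:minor}
Let $\Im\zeta\leq0$, $X\subset X'$ and $V=X'\setminus X$. Then
\begin{align}\label{eq:mono}
d_X\leq2^{n|V|}d_{X'}\,.
\end{align}
If $d_X\neq0$, then $\chi_VG_X=J\chi_VG_{X'}$ for an operator $J$ with
\begin{align}\label{eq:cramer}
\|J\|\leq2^{n|V|}\,d_{X'}/d_X\,.
\end{align}
\end{lem}

\begin{proof}
We have $\Im(H_{X'}-\zeta)\geq\chi_{X'}$. A null vector of $H_{X'}-\zeta$ thus vanishes on $X'$ and is a null vector of $H_X-\zeta$. So we may assume $d_{X'}\neq0$. For $\psi=G_{X'}\chi_V\varphi$, the same inequality gives $\|\chi_V\psi\|^2\leq\|\chi_V\psi\|\|\varphi\|$. Hence $A:=1-\ii\chi_VG_{X'}\chi_V$, acting on the range of $\chi_V$, has norm at most 2. Since $d_X=d_{X'}|\det A|$, we get \eqref{eq:mono}. The resolvent identity gives $A\chi_VG_X=\chi_VG_{X'}$, and $\|A^{-1}\|\leq2^{n|V|}/|\det A|$.
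\end{proof}

\subsection{The maximal set}

Fix a site $o$ and a number $z$ with $|z|\leq g$ and $\Im z\leq0$. Let $\ell(X)$ be the minimal total length of a tree with vertex set $X$, an edge $\{x,y\}$ having length $|x-y|$. Let $b$ be a large constant. It will be fixed in Proposition~\ref{prop:healed}, and until then no constant depends on it.

\begin{defn}(\emph{Resonant set}) Among the sets $X$ with $o\in X\subset\DD\cup\{o\}$, let $\Gamma=\Gamma(U)$ be one that maximizes
\begin{align}\label{eq:score}
\Psi(X)=d_X(0)\,d_X(z)\,\ee^{b|X|-a\ell(X)}\,,
\end{align}
ties being broken by a fixed order.
\end{defn}

Two energies appear because $z$ is the one we study, while $0$ is the one that governs the measure. By Lemma~\ref{lem:ref}, $\Psi(\DD\cup\{o\})>0$, so $G_\Gamma$ exists at both. We write $G_*=G_{\DD\cup\{o\}}$.

\begin{prop}\label{prop:weak}
For $b$ large enough, $\Gamma$ contains every defect within distance $2\rho$ of $\Gamma$. Moreover, for $\zeta\in\{0,z\}$,
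\begin{align}\label{eq:weaklocal}
\|G_\Gamma(x,y)-G_*(x,y)\|\leq C\ee^{-b}\,\ee^{a\dist(x,\Gamma)-3a|x-y|}\qquad(x,y\in\Lambda)\,.
\end{align}
\end{prop}

\begin{proof}
If $v\in\DD\setminus\Gamma$ is within distance $2\rho$ of $\Gamma$, then $\Psi(\Gamma\cup\{v\})\geq4^{-n}\ee^{b-2a\rho}\Psi(\Gamma)$ by \eqref{eq:mono}. For large $b$ this contradicts maximality.

Let $\Gamma\subset X\subset\DD\cup\{o\}$. The resolvent identity $G_X=G_*+\ii G_*\chi_{\DD\setminus X}G_X$ and \eqref{eq:cramer} give
\[
\|G_X(x,y)-G_*(x,y)\|\leq2^n\sum_{v\in\DD\setminus X}\|G_*(x,v)\|\,\frac{d_{X\cup\{v\}}}{d_X}\,\|G_{X\cup\{v\}}(v,y)\|\,.
\]
We iterate, starting from $X=\Gamma$. The determinants telescope, and we obtain an expansion over self-avoiding walks:
\begin{align}\label{eq:saw}
\|G_\Gamma(x,y)-G_*(x,y)\|\leq\sum_{k\geq1}\sum_{v_1,\dots,v_k}2^{nk}\,\frac{d_{\Gamma\cup V}}{d_\Gamma}\prod_{j=0}^k\|G_*(v_j,v_{j+1})\|\,.
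\end{align}
Here $V=\{v_1,\dots,v_k\}$ consists of distinct points of $\DD\setminus\Gamma$, while $v_0=x$ and $v_{k+1}=y$.

Now use $\Psi(\Gamma\cup V)\leq\Psi(\Gamma)$, together with \eqref{eq:mono} at the other energy. Attaching the path $v_1,\dots,v_k$ to an optimal tree of $\Gamma$, we find
\[
\frac{d_{\Gamma\cup V}(\zeta)}{d_\Gamma(\zeta)}\leq2^{nk}\ee^{-bk}\ee^{a(\ell(\Gamma\cup V)-\ell(\Gamma))}
\leq2^{nk}\ee^{-bk}\exp\Big(a\dist(x,\Gamma)+a\sum_{j=0}^{k-1}|v_j-v_{j+1}|\Big)\,.
\]
By Lemma~\ref{lem:ref}, each step of the walk in \eqref{eq:saw} then retains a decay rate of at least $4a$. We use $3a$ to extract $\ee^{-3a|x-y|}$, and the rest to sum over the $v_j$. The $k$-th term is at most $C(C\ee^{-b})^k\ee^{a\dist(x,\Gamma)-3a|x-y|}$, and the series converges for large $b$.
\end{proof}

\subsection{The healed field}

The bound \eqref{eq:weaklocal} combines off-diagonal decay with a growing prefactor. Such weakly-local kernels become bounded when multiplied by a confining factor, as in \cite{EGS,ST}. Here that factor is $\hat\chi:=\chi_{\hat\Gamma}$.

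Let $U'$ be the field given by Lemma~\ref{lem:heal} for $X=\Gamma$. If $\Gamma$ contains no defect, we take instead $U'=U$. In both cases $U'$ differs from $U$ only on links of $\hat\Gamma$, meaning links with both endpoints in $\hat\Gamma$, and $\DD_{\ve_0}(U')\subset\DD\setminus\Gamma$. We set
\[
H'=H(U'),\qquad Q(U)=\det H(U)\,\det(H(U)-z)\,.
\]

\begin{prop}\label{prop:healed}
If the constant $b$ is large enough, then $H'$ and $H'-z$ are invertible, and
\begin{align}\label{eq:healed}
\|H'^{-2}\hat\chi\|\leq C,\qquad d_\Gamma(0)\,d_\Gamma(z)\leq C^{|\Gamma|}\,|Q(U')|\,.
\end{align}
\end{prop}

\begin{proof}
Let $\zeta\in\{0,z\}$. For $y\in\hat\Gamma$ we have $\dist(x,\Gamma)\leq|x-y|+R$. By \eqref{eq:weaklocal}, the kernel of $(G_\Gamma-G_*)\hat\chi$ is therefore bounded by $C\ee^{-b}\ee^{-2a|x-y|}$. Similarly, the kernel of $G_\Gamma^2\hat\chi$ is bounded by
\[
C\sum_v\ee^{a|x-y|}\,\ee^{-3a|x-v|}\,\ee^{-2a|v-y|}\leq C\ee^{-a|x-y|}\,.
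\]
Schur's test gives
\begin{align}\label{eq:schur}
\|(G_\Gamma-G_*)\hat\chi\|\leq C\ee^{-b},\qquad\|G_\Gamma\hat\chi\|+\|G_\Gamma^2\hat\chi\|\leq C\,.
\end{align}

The operator $W=H'-H_\Gamma$ satisfies $W=\hat\chi W\hat\chi$ and $\|W\|\leq C$. Moreover
\[
1+G_*W=G_*\,(H'+\ii\chi_{\DD\setminus\Gamma}-\zeta)\,.
\]
This has a bounded inverse, by Lemma~\ref{lem:ref} applied to $U'$. We now fix $b$ so large that, by \eqref{eq:schur}, $1+G_\Gamma W$ also has an inverse $\Theta$ with $\|\Theta\|\leq C$. Then $G':=(H'-\zeta)^{-1}=\Theta G_\Gamma$ exists, and $\|G'\hat\chi\|\leq C$. Since also $G'\hat\chi=G_\Gamma\hat\chi\,(1-WG'\hat\chi)$, we get
\[
\|G'^2\hat\chi\|=\|\Theta\,G_\Gamma^2\hat\chi\,(1-WG'\hat\chi)\|\leq C\,.
\]
Finally $d_\Gamma(\zeta)=|\det(H'-\zeta)|\,|\det(1-G'W)|$, and $G'W$ has norm at most $C$ and rank at most $C|\Gamma|$.
\end{proof}

It remains to relate $\Gamma$ to the resolvent of $H$. The polynomial $Q$ does not vanish at $U=1$, by Lemma~\ref{lem:ref}(a). Hence almost surely we may define
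\begin{align}
Y:=\frac{d_\Gamma(0)\,d_\Gamma(z)}{|Q(U)|}\,.
\end{align}

\begin{lem}\label{lem:Y}
One has $\ee^{a\ell(\Gamma)}\leq C^{|\Gamma|}Y$ and
\begin{align}\label{eq:GY}
\max_y\ \ee^{a|o-y|}\|G(o,y;z)\|\leq C^{|\Gamma|}\,Y^3\,\ee^{-a\ell(\Gamma)}\,.
\end{align}
\end{lem}

\begin{proof}
The first bound follows from $\Psi(\Gamma)\geq\Psi(\{o\})\geq4^{-n}|Q(U)|$. For the second, apply \eqref{eq:cramer} at $\zeta=z$ and \eqref{eq:mono} at $\zeta=0$, both with $X=\emptyset$ and $X'=\Gamma$. Together with \eqref{eq:weaklocal} they give
\[
\|G(o,y;z)\|\leq C^{|\Gamma|}\,Y\sum_{v\in\Gamma}\|G_\Gamma(v,y)\|\leq C^{|\Gamma|}\,Y\,\ee^{-a\dist(y,\Gamma)}\,.
\]
Now use $|o-y|\leq\ell(\Gamma)+\dist(y,\Gamma)$, and then the first bound twice.
\end{proof}

\section{Averaging over the gauge field}\label{sec:average}

\subsection{The Peierls estimate}

For a deterministic set $X\ni o$, let $\Omega_X$ be the event that $\Gamma=X$ and that $X$ contains a defect. We condition on all links other than those of $\hat X$. The set $\mathcal F$ of fields with given values of these exterior links is called a \emph{fiber}. It is a product of $k$ copies of $\SU(N)$, with $|X|\leq k\leq C|X|$.

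We have no bound for the overlap determinant on a general fiber. The next lemma provides one on the fibers that matter.

\begin{lem}\label{lem:fiber}
If $\mathcal F$ meets $\Omega_X$, then $w(U_1)\leq\ee^{C\kappa|X|}w(U_2)$ for all $U_1,U_2\in\mathcal F$ at which $H$ is invertible.
\end{lem}

\begin{proof}
Pick $U\in\mathcal F\cap\Omega_X$. Its healed field $U'$ also lies in $\mathcal F$. Let $P_1$ and $P'$ be the projections onto the negative spectral subspaces of $H(U_1)$ and $H'$. We have
\[
D_m(U_1)-D_m(U')=-(1-m)\gamma_5(P_1-P')\,,
\]
and both operators on the left have inverses of norm at most $1/m$. Since $|\det(1+Z)|\leq\det(1+|Z|)$ for any matrix $Z$,
\[
\Big|\log\frac{\det D_m(U_1)}{\det D_m(U')}\Big|\leq\log\det\big(1+m^{-1}|P_1-P'|\big)\,.
\]
The difference $H(U_1)-H'$ is supported in $\hat X$, and $\|H'^{-2}\chi_{\hat X}\|\leq C$ by \eqref{eq:healed}. By Lemma~\ref{lem:proj}, the right-hand side is at most $C|X|\log^3(2/m)$. The same holds for $U_2$, and we sum over the flavors.
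\end{proof}

The polynomial $Q$ has degree at most $4n$ in each link. Let $s$ be the exponent of Lemma~\ref{lem:remez} for the degree $\max\{4n,n_0\}$.

\begin{prop}\label{prop:peierls}
There is a constant $\delta_1>0$ such that, for all $X\ni o$,
\begin{align}\label{eq:peierls}
\EE\big[\mathbf 1_{\Omega_X}Y^s\big]\leq\big(C\ee^{C\kappa-\delta_1\bar\beta}\big)^{|X|}\,.
\end{align}
\end{prop}

\begin{proof}
It suffices to bound the conditional expectation on a fiber $\mathcal F$ that meets $\Omega_X$ and on which $q\not\equiv0$. By Lemma~\ref{lem:fiber}, it is at most
\begin{align}\label{eq:ratio}
\ee^{C\kappa|X|}\ \frac{\int_{\mathcal F}\mathbf 1_{\Omega_X}Y^s\,\ee^{-\bar\beta S_\lambda}\,|q|^\alpha\,\dd U}{\int_{\mathcal F}\ee^{-\bar\beta S_\lambda}\,|q|^\alpha\,\dd U}\,.
\end{align}
Let $S_0$, $q_0$ and $Q_0$ denote the minimum of $S_\lambda$ and the maxima of $|q|$ and $|Q|$ on $\mathcal F$.

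On $\Omega_X$, all points of $X$ except possibly $o$ are defects, and at least one point is. So $X$ contains at least $|X|/2$ defects. Among them we can choose $c|X|$ at mutual distances larger than $2R_1+2$. The modifications of Lemma~\ref{lem:relax} around these points affect disjoint sets of plaquettes, and they stay within $\mathcal F$. Hence, for some constant $\delta_1>0$,
\[
S_\lambda\geq S_0+2\delta_1|X|\qquad\text{on }\Omega_X\cap\mathcal F\,.
\]
On the same set $Y\leq C^{|X|}Q_0/|Q|$, by \eqref{eq:healed}. Lemma~\ref{lem:remez} thus bounds the numerator of \eqref{eq:ratio} by
\[
C^{|X|}\,q_0^\alpha\,\ee^{-\bar\beta(S_0+2\delta_1|X|)}\,.
\]

For the denominator, consider the fields in $\mathcal F$ whose links are all within a small constant distance of those of a minimizer of $S_\lambda$. They satisfy $S_\lambda\leq S_0+\delta_1|X|$ and form a set of Haar measure at least $c^k$. By Lemma~\ref{lem:remez}, the set $\{|q|\leq\eta^kq_0\}$ has measure at most $(C\eta^s)^k$. This is less than $c^k/2$ for a small constant $\eta$. The denominator is therefore at least
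\[
C^{-|X|}\,q_0^\alpha\,\ee^{-\bar\beta(S_0+\delta_1|X|)}\,,
\]
and \eqref{eq:peierls} follows.
\end{proof}

\subsection{The mobility gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We treat $\Im z\leq0$. The other case is identical, with the absorbing potential $-\ii\chi_X$. Let $\sigma=s/3$.

If $\Gamma$ contains no defect, then $\Gamma=\{o\}$ and $U'=U$. In this case $Y\leq C$ by \eqref{eq:healed}, so the left-hand side of \eqref{eq:GY} is bounded by a constant.

Otherwise one of the events $\Omega_X$ occurs. By \eqref{eq:GY}, these events contribute to \eqref{eq:fm} at most
\begin{align}\label{eq:sumX}
\sum_{X\ni o}C^{|X|}\,\ee^{-\sigma a\ell(X)}\,\EE\big[\mathbf 1_{\Omega_X}Y^s\big]\,.
\end{align}
There are at most $4^{j-1}$ rooted plane trees with $j$ vertices. Summing over the positions of their vertices, we obtain
\[
\sum_{X\ni o,\ |X|=j}\ee^{-\sigma a\ell(X)}\leq\Big(4\sum_{v\in\mathbb Z^4}\ee^{-\sigma a|v|}\Big)^{j-1}\,.
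\]
By \eqref{eq:peierls}, the sum \eqref{eq:sumX} is thus at most $\sum_{j\geq1}(C\ee^{C\kappa-\delta_1\bar\beta})^j$. Under Assumption~\ref{as:weak}, with $K$ large enough, this is at most $\ee^{-\delta_1\bar\beta/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dos}]
Let $I=[E-\eta,E+\eta]$. We have
\[
\|\mathbf 1_I(H)(x,x)\|\leq\min\big\{1,\,2\eta\|G(x,x;E+\ii\eta)\|\big\}\,,
\]
so Theorem~\ref{thm:gap} bounds the expected density by $C\eta^\sigma$.

On the other hand, Lemma~\ref{lem:ref}(a) shows that $H$ has at most $n|\DD|$ eigenvalues in $[-g,g]$. If $o\in\DD$, then some $\Omega_X$ occurs, and on it $1\leq C^{|X|}Y^s\ee^{-sa\ell(X)}$ by Lemma~\ref{lem:Y}. So $\PP(o\in\DD)$ is bounded by a sum of the form \eqref{eq:sumX}, and hence by $\ee^{-\delta_1\bar\beta/2}$ for $K$ large enough. We take the geometric mean of the two bounds.
\end{proof}

\subsection{Locality of the overlap operator}

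\begin{proof}[Proof of Theorem~\ref{thm:local}]
We follow the treatment of the Fermi projection in \cite{AG}. Write $G(\ii\tau)=(H-\ii\tau)^{-1}$. For $x\neq y$ in the first formula, and for all $x,y$ in the second,
\begin{align*}
(\sgn H)(x,y)&=\frac1\pi\int_{\mathbb R}G(x,y;\ii\tau)\,\dd\tau\,,\\
(\partial_e\sgn H)(x,y)&=-\frac1\pi\int_{\mathbb R}\big(G(\ii\tau)\,(\partial_eH)\,G(\ii\tau)\big)(x,y)\,\dd\tau\,.
\end{align*}

For $|\tau|\geq g/2$, the Combes--Thomas argument gives $\|G(x,y;\ii\tau)\|\leq C|\tau|^{-1}\ee^{-c|x-y|}$ for every field. Off the diagonal we gain another factor $|\tau|^{-1}$, because there $\ii\tau G(\ii\tau)$ and $HG(\ii\tau)$ have the same kernel. These parts of the integrals therefore obey the claimed bounds deterministically.

For $|\tau|\leq g/2$, the bound $\|G(\ii\tau)\|\leq1/|\tau|$ and Theorem~\ref{thm:gap} give
\[
\EE\,\|G(x,y;\ii\tau)\|\leq C|\tau|^{\sigma-1}\ee^{-\sigma a|x-y|}\,.
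\]
This is integrable, and \eqref{eq:local1} follows.

For the derivative, let $J_j=\{\tau:\,2^{-j}g/4\leq|\tau|\leq2^{-j}g/2\}$ for $j\geq0$. The function $z\mapsto\|G(x,y;z)\|^\sigma$ is subharmonic off the real axis. Its maximum over $\ii J_j$ is thus at most a constant times its average over the $2^{-j}g/8$-neighborhood of $\ii J_j$. By Theorem~\ref{thm:gap},
\[
\EE\max_{\tau\in J_j}\|G(x,y;\ii\tau)\|^\sigma\leq C\ee^{-\sigma a|x-y|}\,.
\]
The operator $\partial_eH$ is bounded and supported on the endpoints of $e$. By the Cauchy--Schwarz inequality, the integral over $J_j$ has a moment of order $\sigma/2$ bounded by $C2^{-j\sigma/2}\ee^{-\sigma a(|x-u|+|y-u|)/2}$. Since $\sigma/2\leq1$, these bounds can be summed over $j$, which proves \eqref{eq:local2}.
\end{proof}

\appendix
\section{Appendix}

\subsection{The difference of two Fermi projections}

It is known that localization prevents the orthogonality catastrophe \cite{DGM}. The following deterministic estimate needs information on only one of the two operators. We use the inequality
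\begin{align}\label{eq:rotfeld}
\det(1+|Z+Z'|)\leq\det(1+|Z|)\,\det(1+|Z'|)\,,
\end{align}
valid for arbitrary square matrices \cite{Rotfeld,SS}.

\begin{lem}\label{lem:proj}
Let $A$ and $B$ be invertible Hermitian matrices, and let $P_A,P_B$ project onto their negative spectral subspaces. Suppose that $A-B=\chi(A-B)\chi$ for an orthogonal projection $\chi$ of rank $r$, and that $\|A\|$, $\|B\|$ and $\|B^{-2}\chi\|$ are at most $C_0$. Then, for $0<m\leq1$,
\[
\log\det\big(1+m^{-1}|P_A-P_B|\big)\leq Cr\log^3(2/m)\,,
\]
where $C$ depends only on $C_0$.
\end{lem}

\begin{proof}
We have $P_A-P_B=P_AP_B^\perp-P_A^\perp P_B$. By \eqref{eq:rotfeld} and the symmetry $(A,B)\mapsto(-A,-B)$, it suffices to treat $Z=P_A^\perp P_B$. Integrating the derivative of $P_A^\perp\ee^{-\tau A}\ee^{\tau B}P_B$, which tends to zero as $\tau\to\infty$, we find
\[
Z=\int_0^\infty P_A^\perp\,\ee^{-\tau|A|}(A-B)\,\chi\,\ee^{-\tau|B|}P_B\,\dd\tau\,.
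\]
Split the integral into the intervals $I_0=[0,1]$ and $I_j=[2^{j-1},2^j]$ for $j\geq1$. On $I_j$, expand $\ee^{-\tau|B|}$ around $\tau=2^j$. This gives $Z=\sum_{j,k\geq0}Z_{jk}$, where
\[
Z_{jk}=\Big(\int_{I_j}P_A^\perp\ee^{-\tau|A|}\frac{(2^j-\tau)^k}{k!}\,\dd\tau\Big)(A-B)\,\chi\,|B|^k\ee^{-2^j|B|}P_B
\]
has rank at most $r$.

For $j\geq1$ the bracket has norm at most $2^{(j-1)(k+1)}/(k+1)!$, while
\[
\big\|\chi\,|B|^k\ee^{-2^j|B|}\big\|\leq C_0\sup_{x\geq0}x^{k+2}\ee^{-2^jx}\leq C_0\,(k+2)!\;2^{-j(k+2)}\,.
\]
Hence $\|Z_{jk}\|\leq C_0^2(k+2)2^{-j-k}$. For $j=0$ we have $\|Z_{0k}\|\leq2C_0^{k+1}/(k+1)!$. In all cases $\|Z_{jk}\|\leq C2^{-(j+k)/2}$, and \eqref{eq:rotfeld} yields
\[
\log\det(1+m^{-1}|Z|)\leq r\sum_{j,k\geq0}\log\big(1+Cm^{-1}2^{-(j+k)/2}\big)\leq Cr\log^3(2/m)\,.\qedhere
\]
\end{proof}

\subsection{Negative moments of polynomials}

\begin{lem}\label{lem:remez}
For every $n_1\geq1$ there are $s\in(0,1)$ and $C$, depending only on $N$ and $n_1$, with the following property. If $q\not\equiv0$ is a polynomial on $\SU(N)^k$, of degree at most $n_1$ in the entries of each factor and their conjugates, then
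\[
\int|q|^{-s}\,\dd U\leq C^k\,(\max|q|)^{-s}\,.
\]
\end{lem}

\begin{proof}
Take $s=1/(4n_1)$. First let $q$ be a trigonometric polynomial of degree at most $n_1$ in one angle. Then $|q(\theta)|=c_0\prod_j|\ee^{\ii\theta}-\zeta_j|$ with at most $2n_1$ factors, and $\max|q|\leq c_0\prod_j(1+|\zeta_j|)$. The integral over $\theta$ of $\big((1+|\zeta|)/|\ee^{\ii\theta}-\zeta|\big)^{1/2}$ is bounded uniformly in $\zeta\in\mathbb C$. H\"older's inequality gives the claim in this case.

For $k$ angles, let $\theta^*$ be a maximum point of $|q|$. Integration over the last angle is bounded by $C|q(\theta_1,\dots,\theta_{k-1},\theta_k^*)|^{-s}$, and we iterate.

Finally, by the Euler angle decomposition, there are finitely many circle subgroups $h_1,\dots,h_l$ of $\SU(N)$, acting in $2\times2$ blocks and with entries of degree at most one, whose product is the whole group. By invariance of the Haar measure, we may replace each $U_i$ by $U_ih_1(\theta_{i1})\cdots h_l(\theta_{il})$ and average over the $kl$ angles. For fixed $U_1,\dots,U_k$, the resulting trigonometric polynomial has degree at most $n_1$ in each angle, and its maximal modulus is $\max|q|$. The previous case applies.
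\end{proof}

\end{document}
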